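# Minimal polynomials in modular representations of symmetric and alternating groups and their double covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n$ beyond an absolute constant, we determine the minimal polynomial of every element in every irreducible representation of $S_n$, $A_n$ and their double covers, in every characteristic. This solves the Tiep–Zalesski problem for all but finitely many quasisimple groups of alternating type.

## 1. Introduction

Motivated by the Hall–Higman theorem, Tiep and Zalesski [TZ] asked for which elements $g$ of a nearly simple group, and which irreducible representations, the minimal polynomial of $g$ has degree less than the order of $g$ modulo the centre. They asked in the first instance about elements of prime power order.

Over $\mathbb C$, Staroletov [S] solved this problem for $S_n$ and $A_n$, following work of Swanson, Yang–Staroletov, Amrutha–Prasad–Velmurugan and Velmurugan. Prasad, Velmurugan and Staroletov [PVS] solved it for the double covers. Both proofs use Littlewood–Richardson rules.

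In characteristic $p>0$, the known results, recalled in [PVS], concern special elements:

- Wales [W] treated 3-cycles.
- Kleshchev and Zalesski [KZ] treated elements of order $p$, and of order 4 when $p=2$.
- Thompson [T] treated $q$-cycles in $A_q$ for primes $q$ with $p<q<2p$.

We treat all elements in all characteristics.

### Notation

Let $F$ be algebraically closed of characteristic $p\ge0$. The condition $p\mid m$ means that $m=0$ in $F$. Put $\kappa(m)=2$ if $p\mid m$, and $\kappa(m)=1$ otherwise. We use the modules $M^\lambda,S^\lambda,D^\lambda$ of [J], and write $\Omega=\{1,\dots,n\}$, $M=F\Omega$ and $D=D^{(n-1,1)}$.

Let $\tilde S_n$ be the double cover in which transpositions lift to involutions, with central involution $z$. Representations of the other cover are obtained by multiplying the lifts of transpositions by $\sqrt{-1}$.

The *basic spin* modules are the composition factors of the reductions of the complex spin modules labelled $(n)$. The *second basic spin* modules are the non-basic composition factors of the reductions of those labelled $(n-1,1)$. Equivalently, they are the non-basic factors of the modules $(\text{basic spin})\otimes M$. For $p=2$ both kinds are $S_n$-modules.

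Let $g\in\tilde S_n$ have image $\sigma\in S_n$, of order $N$ and cycle type $\mu$. Fixed points count as cycles, and the order of the parts of $\mu$ is immaterial. Put
$$P_t(x)=\operatorname{lcm}\{x^L-1:\ L\text{ is the lcm of at most }t\text{ parts of }\mu\}\in F[x].$$
A cycle of length $\ell\in\{3,5\}$ is *isolated* if no other cycle has length divisible by $\ell$. Let $k=k(g)\in\{1,3,5,15\}$ be the product of the lengths of the isolated cycles.

**Theorem.** *There is an absolute constant $n_0$ such that the following holds for all $n\ge n_0$ and all $F$. Let $V$ be an irreducible $F\tilde S_n$-module. Let $m_g$ be the minimal polynomial of $g$ on $V$, and let $\omega=\pm1$ be the scalar by which $g^N$ acts.*

*(a) If $V$ is basic spin, then $m_g$ is the monic multiple of $\Phi_k(\omega x^{N/k})$, where $\Phi_k$ is the cyclotomic polynomial.*

*(b) If $V$ is second basic spin, then $m_g=x^N-\omega$ for $k\ne15$, and $m_g=(x^N-\omega)/(x^{N/15}-\omega)$ for $k=15$.*

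*(c) If $V$ is any other module on which $z$ acts nontrivially, then $m_g=x^N-\omega$.*

*(d) Otherwise, tensor $V$ with the sign if necessary so that $V=D^\lambda$ with $t=n-\lambda_1$ as small as possible. Then $m_g=P_t/R$, where $R=1$ except in the following cases.*

| | $\lambda$ | $\mu$ | Conditions | $R$ |
|---|---|---|---|---|
| 1 | $(n-1,1)$ | $(n)$ | none | $(x-1)^{\kappa(n)}$ |
| 2 | $(n-1,1)$ | $(a,b)$ | $p\mid n/\gcd(a,b)$ | $x-1$ |
| 3 | $(n-2,2)$ | $(n-2,2)$ | $n$ odd | $(x+1)^{\kappa(n-2)}$ |
| 4 | $(n-2,2)$ | $(a,b,2)$ | $ab$ odd, $p\mid (n-2)/\gcd(a,b)$ | $x+1$ |
| 5 | $(n-2,2)$ | $(n-3,3)$ | $3\nmid n$, $p\mid n-2$ | $x^2+x+1$ |
| 6 | $(n-2,2)$ | $(n-4,4)$ | $n$ odd, $p\mid n-2$ | $x^2+1$ |
| 7 | $(n-2,2)$ | $(n-4,2,2)$ | $n$ odd, $p\mid n-2$ | $x+1$ |
| 8 | $(n-2,1^2)$ | $(n-2,2)$ | $n$ odd, $p\mid n$ | $x+1$ |
| 9 | $(n-2,1^2)$ | $(n-3,3)$ | $3\nmid n$, $p\mid n$ | $x^2+x+1$ |
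| 10 | $(n-2,1^2)$ | $(n-4,4)$ | $n$ odd, $p\mid n$ | $x+1$ |
| 11 | $(n-3,3)$ | $(n-5,3,2)$ | $\gcd(n-5,6)=1$, $p\mid n-4$ | $x^2-x+1$ |

*(e) If $g\in\tilde A_n$, then $m_g$ is also the minimal polynomial of $g$ on each irreducible constituent of $V|_{\tilde A_n}$.*

Two consequences can be read off, both for $n\ge n_0$.

**Corollary 1.** *Suppose that $\dim V>1$ and $N$ is a prime power. Then $\deg m_g<N$ exactly when $V$ is basic spin and $\sigma$ is a 3-cycle or a 5-cycle, or when $(V,\mu)$ is as in row 1 or 2 up to a sign twist.*

**Corollary 2.** *Every element of $A_n$ fixes a nonzero vector in every irreducible $FA_n$-module, with exactly these exceptional modules:*

- *$D$, when $n$ is odd and $p\nmid n$, or $n$ is even and $p\mid n$;*
- *for $p=2$, the constituents of the basic and second basic spin modules.*

For $p=0$ the theorem recovers the infinite families of [S, PVS]. What is new is the case $p>0$, where it gives all eigenvalues and the largest Jordan block for each. The constant $n_0$ is effective but large. I have not optimised it, and the degrees $n<n_0$ are not settled here.

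**Method.** Call $D^\lambda$ *low* if $n-\lambda_1\le n/240$. For low modules we construct explicit matrix coefficients (§2). For modules that are not low up to a sign twist, we show that a polynomial relation in $g$ would force a large alternating subgroup to fix a vector (§3). Only isolated cycles escape that argument, and they are treated in §4. Detecting $n-\lambda_1$ by elements with disjoint supports is in the spirit of the rank of Kleshchev, Larsen and Tiep [KLT].

Throughout, $n$ is sufficiently large.

## 2. Low modules

Let $V=D^\lambda$, with $\lambda=(n-t,\nu)$ and $1\le t\le n/240$; the case $t=0$ is trivial. Since $V$ is a subquotient of the permutation module on $t$-tuples of points, $m_\sigma$ divides $P_t$.

### 2.1. Matrix coefficients

A *particle* is a pair $(u,v)$ of vectors of $M$, each a difference of two distinct points. A *configuration* is a list of $t$ particles $(u_i,v_i)$ in which the $u_i$ have disjoint supports, and so do the $v_i$. For a function $\phi:S_t\to F$, put
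$$\Psi(h)=\sum_{w\in S_t}\phi(w)\prod_{i=1}^t\langle u_{w(i)},hv_i\rangle .\tag{1}$$
A nonzero *term* of (1) arises by choosing one point from each $v_i$ and one from each $u_i$, so that $h$ maps the first chosen set onto the second.

**Lemma 2.1.** *If $\phi$ is a matrix coefficient of $D^\nu$, then $\Psi$ is a matrix coefficient of $D^\lambda$.*

*Proof.* The matrix coefficients of $D^\lambda$ are spanned by the functions $\langle e,he'\rangle$ with $e,e'\in S^\lambda$. Likewise we may assume that $\phi(w)=\langle y,wy'\rangle$ with $y,y'\in S^\nu$.

An injective $t$-tuple of points turns a $\nu$-tabloid into a $\lambda$-tabloid, with the unused points in the first row. By linearity, $u_1\otimes\dots\otimes u_t$ turns $y$ into a vector $e\in M^\lambda$. We apply the kernel intersection theorem [J, 17.18]. The maps between lower rows kill $e$ because $y\in S^\nu$. A map moving entries into the first row forgets some coordinates of the tuple, so it kills $e$ because each $u_i$ has sum zero. Hence $e\in S^\lambda$.

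Define $e'$ similarly from the $v_i$ and $y'$. Then $\langle e,he'\rangle=\Psi(h)$. ∎

We take $\phi(1)=1$, and for $t\ge2$ write $\theta=\phi((1\,2))$. By using an eigenvector of $(1\,2)$, we can arrange that $\theta=\pm1$.

The lemma shows that $V|_{A_n}$ is irreducible, which gives (e) for low modules. Indeed, take disjoint 3-cycles $c_1,\dots,c_t$ and a transposition $\tau$ disjoint from them, and put $b=\prod(1-c_i)$. Then $(1-\tau)b$ kills $M^\lambda$. If $V=V_1\oplus\tau V_1$ for an $A_n$-submodule $V_1$, the even part $b$ would kill $V$. But $\Psi(b)=1$ for $u_i=a_i-c_i^{-1}a_i$ and $v_i=a_i-a_i'$, where $c_i$ moves $a_i$ and the $a_i'$ are further points.

### 2.2. The lower bound

Let $\eta\in F^\times$ have order $d$, and let $q\geq 1$ be a power of $p$, with $q=1$ if $p=0$. Then $(x-\eta)^q$ divides $x^L-1$ if and only if $dq\mid L$. All root multiplicities of $P_t$ are such powers $q$.

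Say that a $\sigma$-module *has $(\eta,q)$* if $(x-\eta)^q$ divides its minimal polynomial. Let $H$ be the abelian group generated by the cycles of $\sigma$. A function on $H$ *has $(\eta,q)$* if the span of its $H$-translates does. We use three facts.

- If a matrix coefficient of $V$ has $(\eta,q)$, then so does $V$.
- A product of functions depending on disjoint sets of cycles generates the tensor product of the corresponding modules. So it has $(\prod\eta_i,q)$ if the first factor has $(\eta_1,q)$ and the others have $(\eta_i,1)$.
- For a cycle $C$, let $\delta_C(h)$ be 1 if $h$ is trivial on $C$, and 0 otherwise. It has $(\eta,q)$ whenever $dq$ divides $|C|$. The *standard particle* $u=v=a-\sigma a$, with $a\in C$, gives the function $(1-\sigma)(1-\sigma^{-1})\delta_C$. This has the same property for $\eta\neq1$.

One situation is treated separately:
$$dq\text{ is even, and }\sigma=\tau\sigma'\text{ with }\tau\text{ a transposition and }\sigma'\in S_{n-2}\text{ of odd order.}\tag{$*$}$$

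**Proposition 2.2.** *Let $2\le t\le n/240$, $\phi(1)=1$ and $\theta=\pm1$. Let $V$ be any module having all the functions (1) as matrix coefficients. Suppose that $dq$ divides the lcm of $r\le t$ cycle lengths, with $r$ minimal.*

*(i) If $r\le t-2$, then $V$ has $(\eta,q)$.*

*(ii) If $q$ is the multiplicity of $\eta$ in $P_t$ and $(*)$ fails, then $V$ has $(\eta,q)$, except possibly when $t=2$ and one of the following holds:*

- *$\mu=(n-3,3)$, $3\nmid n$, $\eta^2+\eta+1=0$, $p\mid n-1-\theta$;*
- *$\mu=(n-4,4)$, $n$ odd, $\theta=1$, $\eta^2=-1$, $p\mid n-2$;*
- *$\mu=(n-4,4)$, $n$ odd, $\theta=-1$, $\eta=-1$, $p\mid n$;*
- *$\mu=(n-4,2,2)$, $n$ odd, $\theta=1$, $\eta=-1$, $p\mid n-2$.*

*Proof.* Call a cycle *long* if its length is at least 40. Choose the $r$ cycles $C_1,\dots,C_r$ to include a long cycle if possible and, subject to that, no 2-cycle if possible. If some $C_i$ is a 2-cycle, then $dq$ is even and every cycle of even length is a 2-cycle. So, when $(*)$ fails:
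$$\text{if some }C_i\text{ is a 2-cycle, there is another 2-cycle, not among the }C_j.\tag{2}$$

Write $dq=n_1\cdots n_r$ with the $n_i>1$ pairwise coprime, $n_i$ dividing $|C_i|$, and $q\mid n_1$. Write $\eta=\prod\eta_i$ accordingly. Then $\eta_i\ne1$ for $i\ge2$.

**Step 1: at least half the points lie in cycles that are not long.** There are then at least $n/80\ge3t$ cycles. Choose $t$ of them, including the $C_i$. Give each chosen cycle $C$ a particle $(a-b,a-b')$, with $a\in C$ and with $b,b'$ in two further cycles used for nothing else. Then $\Psi=\prod\delta_C$, which has $(\eta,q)$.

From now on at least half the points lie in long cycles.

**Step 2: $t-r\ge2$, or $t-r=1$ and some $C_i$ is long.** Let $C=\mathbb Z/\ell$ be long, let $2\le j\le\ell/10$, and put $K=3j-1$. Place on $C$ the $j$ particles
$$([3i]-[3i+1],\,[3i]-[3i+2])\quad(0\le i\le j-2),\qquad([K]-[K+3],\,[K]-[K+6]).$$
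We also allow a *guest* particle $(a-[K-2],\,a-[K-1])$, with $a$ in another cycle $C'$.

All the points used in $C$ lie in an arc shorter than $\ell/2$. A rotation contributing a term therefore matches the least chosen points, and also the greatest. So it lies in $\{0,1,-1,-2\}\cap\{0,3,-3,-6\}=\{0\}$. Thus these particles contribute the factor $\delta_C$, or $\delta_C\delta_{C'}$ with a guest.

Now allot one particle to each $C_i$. A long cycle of length $\ell$ can accept any number of further particles from 2 to $\lfloor\ell/10\rfloor-1$. This upper limit is at least $\max(3,\ell/20)$, and the limits sum to at least $n/40\ge t$. So the $t-r$ spare particles can be distributed among long cycles in the above pattern; a single spare particle goes on a long $C_i$. If $C_1$ has only one particle, make it a guest. Make all other lone particles standard. The resulting $\Psi$ has $(\eta,q)$.

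This proves (i). Now assume the hypotheses of (ii), and put standard particles on $C_2,\dots,C_r$.

**Step 3: $r=t$.** If $\eta_1\ne1$, use a standard particle on $C_1$. Otherwise $n_1=q>1$, and minimality shows that $q\nmid|C_i|$ for $i\ge2$. By (2), there is an unused point $b$ in $C_2$ or, if $|C_2|=2$, in another 2-cycle. Use the particle $(a-b,a-b)$ with $a\in C_1$.

The terms choosing $a$ sum to a function that has $(\eta,q)$. The remaining terms depend only on cycles of length not divisible by $q$, so their sum does not have $(\eta,q)$. Hence $\Psi$ has $(\eta,q)$.

**Step 4: $r=t-1$ and no $C_i$ is long.** Take a long cycle $L$, of length $\ell$. Our choice of the $C_i$ gives $n_1\nmid\ell$. Since $r<t$, the number $q$ is the $p$-part of $N$.

Put $m=|C_1|$, $\zeta=\eta_1$ and $N_0=\operatorname{lcm}(\ell,m)$. Let $C=C_1$ if $m\ge3$. If $m=2$, let $C$ be the union of $C_1$ and a second 2-cycle. Use two particles
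$$(a_i-y_i,\ a_i'-y_i')\quad(i=1,2),\qquad a_i,a_i'\in C,\quad y_i,y_i'\in L,$$
and let $\Psi_1$ be their factor in $\Psi$. The polynomial $\sum_{j<N_0}\zeta^{-j}x^j$ is proportional to $(x^{N_0}-1)/(x-\zeta)$. So it suffices to make
$$\Gamma=\sum_{j=0}^{N_0-1}\zeta^{-j}\Psi_1(\sigma^j)$$
nonzero. Terms choosing both points in $L$ contribute zero, because $n_1\nmid\ell$. Identify $C_1$ and $L$ with $\mathbb Z/m$ and $\mathbb Z/\ell$, and take $a_1=a_1'=0$.

Suppose first that $\gcd(\ell,m)>1$, which forces $m\ge3$. Take $a_2=a_2'=1$ and $(y_1,y_2,y_1',y_2')=(1,0,2,1)$. For a choice of one point in each cycle, the difference of the two points modulo $\gcd(\ell,m)$ is 0 on one side and 1 on the other. Such choices contribute nothing, and $\Gamma=N_0/m\ne0$.

So assume that $\gcd(\ell,m)=1$. Then $p\nmid\ell$. For $m\ge3$, taking $a_2=i$ and $a_2'=j$ gives
$$\Gamma(i,j)=1+\zeta^{j-i}+\theta(\zeta^{-i}+\zeta^{j})+\ell\,(\mathbf 1_{i\equiv j}+\theta\zeta^{-i}\mathbf 1_{i\equiv-j}),\tag{3}$$
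with congruences modulo $m$. This formula holds for any value of $\theta$.

For $\theta=\pm1$, the part of (3) not involving $\ell$ is $(1+\theta\zeta^{-i})(1+\theta\zeta^j)$, a matrix of rank at most one. On $i,j\in\{1,2\}$, the other part is $\ell I$ for $m\ge5$, and $\ell\operatorname{diag}(1,1+\theta\zeta^2)$ for $m=4$. Also $\Gamma(1,1)=\ell+2+\theta(\zeta+\zeta^{-1})$. So we are done unless one of the following holds:

- $m=3$, $\zeta^2+\zeta+1=0$ and $\ell+2=\theta$ in $F$;
- $m=4$, $p\neq2$, $\theta=1$, $\zeta^2=-1$ and $p\mid\ell+2$;
- $m=4$, $p\ne2$, $\theta=\zeta=-1$ and $p\mid\ell+4$.

For $m=2$ we have $\zeta=-1$. Take $a_2$ in the second 2-cycle. The choices $a_2'=a_2$ and $a_2'=\sigma a_1$ give $\Gamma=\ell+2$ and $\Gamma=1-\theta$. This leaves one more case:

- $m=2$, $\theta=1$ and $p\mid\ell+2$.

In these four cases, suppose that $L\cup C\ne\Omega$. By (2), there is an unused point outside $L\cup C$. Take it as $a_2'$. No nonzero term chooses it, since its cycle would then contain more chosen points on one side than on the other. So $\Psi$ still factorises.

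We obtain $\Gamma=1$ for $m=2$, and $\Gamma=1+\theta\zeta^{-1}$ for $m=3,4$ with $a_2=1$. This could vanish only if $m=3$, $\theta=-1$ and $p=3$. But then $\ell+2=\theta$ gives $3\mid\ell$, a contradiction.

Therefore failure requires $L\cup C=\Omega$. Then $t=2$, and we are in one of the listed cases. ∎

### 2.3. Proof of (d) for low modules

**The case $t=1$.** For $\eta\ne1$, the generalised eigenspaces on $D$ and $M$ agree. Let $\eta=1$, and let $q$ be the $p$-part of $N$. If there are at least three cycles, the particle of Step 1 gives $\delta_C$ for any $C$, so $D$ has $(1,q)$. If there is one cycle, $M$ is a cyclic $\sigma$-module and $D$ is obtained by removing $\kappa(n)$ trivial factors. This is row 1.

Let $\mu=(a,b)$. The pairing $\langle u,\sum_{j<N}\sigma^jv\rangle$ vanishes when $u$ or $v$ is a difference within one cycle. When $u=v$ is a difference across the cycles, it equals $N/a+N/b=n/\gcd(a,b)$. So $D$ fails to have $(1,q)$ exactly when $p\mid n/\gcd(a,b)$. In that case $a$ and $b$ both have $p$-part $q$. The generalised 1-eigenspace on $D$ then has dimension $2q-2$ and at most two Jordan blocks, so 1 has multiplicity $q-1$ in $m_\sigma$. This is row 2.

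**The cases listed in Proposition 2.2(ii).** These correspond to rows 5–7, 9 and 10, and we must check that they occur. The relevant generalised eigenspaces lie in the fixed space $W$ of the cycle $L$, whose length is nonzero in $F$.

Let $\lambda=(n-2,2)$ and $p\mid n-2$. Then $D$ is a composition factor of $S^\lambda$ [J, 24.15], and $[S^\lambda]=[M^\lambda]-[M]$ in the Grothendieck group. Take fixed points of $L$. The nontrivial $\operatorname{Sym}(C)$-composition factors of $W$ are then bounded by those of $[F\binom C2]-[FC]$. This class is $0$ for $|C|=3$, and $[S^{(2,2)}]$ for $|C|=4$.

Thus $A_3$ acts trivially on $W$ in the first case. The normal Klein four-group acts trivially in the second, where $p\neq 2$. This gives rows 5–7. In row 5 with $p=3$, the eigenvalue 1 does occur, by Proposition 2.2(i).

Let $\lambda=(n-2,1^2)$ and $p\mid n$. We use Peel's theorem [J, 24.1]: for $p\neq 2$, we have $D^{(n-t,1^t)}\cong\Lambda^tD$ whenever the label is $p$-regular. Here $D\cong S_L\oplus S_C$, the sum of the zero-sum spaces on $L$ and $C$. So eigenvalues other than 1 on $W$ come from $\Lambda^2S_C$. Its spectrum is $\{1\}$ for a 3-cycle and $\{1,\pm\sqrt{-1}\}$ for a 4-cycle. This gives rows 9 and 10.

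**The case $(*)$, with $t\ge2$.** Let $q$ be the multiplicity of $\eta$ in $P_t$, and consider the $S_{n-2}$-module $V'=(1-\tau)V$.

- If $p\neq2$, the generalised $\eta$-eigenspace of $\sigma$ on $V$ is the generalised $(-\eta)$-eigenspace of $\sigma'$ on $V'$. Moreover $-\eta$ has multiplicity $q$ in the polynomial $P_{t-1}$ of $\sigma'$.
- If $p=2$, then $q=2$, and $\eta$ is a simple root of that polynomial. Here $V$ has $(\eta,2)$ exactly when $\sigma'$ has eigenvalue $\eta$ on $V'$.

Add to a configuration of $t-1$ particles a last particle $(a-y,a-y')$, where $a$ is the only point used that is moved by $\tau$. Then $h\mapsto\Psi(h(1-\tau))$ is the function (1) of the smaller configuration and $\phi|_{S_{t-1}}$. So for $t\ge3$, Proposition 2.2 applies to $V'$. An exception therefore requires $t=2$, or else
$$t=3,\quad\mu=(n-5,3,2),\quad3\nmid n-2,\quad p\mid n-3-\theta.$$
We consider each possible $\lambda$.

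*Let $\lambda=(n-t,t)$.* Define $\iota:M^{(n-t-1,t-1)}\to M^\lambda$ on subsets by $K\mapsto(K\cup a)-(K\cup\tau a)$. Then $1-\tau=\iota\iota^*$, where $\iota^*$ is the adjoint. The map $\iota$ is injective and commutes with the deletion maps of the kernel intersection theorem. Hence $\iota^*S^\lambda\subseteq S^{(n-t-1,t-1)}$. Since $\langle e,h(1-\tau)e'\rangle=\langle\iota^*e,h\iota^*e'\rangle$, the nonzero module $V'$ is a sum of copies of $D^{(n-t-1,t-1)}$.

Rows 1, 2 and 5 now give rows 3, 4 and 11. For $p=2$ the multiplicity drops by exactly one, because $V$ has $(\eta,1)$ by Proposition 2.2(i).

*Let $\lambda=(n-t,1^t)$.* Then $p\ne2$ and $V'\cong\Lambda^{t-1}(D^\tau)$. The fixed space $D^\tau$ is the permutation module $F^{n-2}$ if $p\nmid n$, and is $D^{(n-3,1)}$ if $p\mid n$. For $t=2$ this gives exactly row 8. For $t=3$ we have $\theta=-1$, so an exception requires $p\mid n-2$, and hence $p\nmid n$. But then $\Lambda^2F^{n-2}$ contains the regular $\sigma'$-module $F^{n-5}\otimes F^3$.

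*Let $\lambda=(n-3,2,1)$.* If $p=3$, then $\theta=-1$ and the conditions above are contradictory. Otherwise $(1\,2)$ is not scalar on $D^{(2,1)}$, so we can choose $\phi$ with $\theta=0$. Then (3) gives $\Gamma(1,2)=1+\zeta=-\zeta^2\ne0$.

This proves (d) for low modules.

## 3. The remaining modules: elements without isolated cycles

In §§3–4, $V$ is irreducible and neither $V$ nor $V\otimes\operatorname{sgn}$ is low. Let $z$ act as $\varepsilon=\pm1\in F$. We work in $F\tilde S_n/(z-\varepsilon)$.

Let $|h|$ denote $n$ minus the number of cycles of $h$. Its parity grades the algebra. There are lifts $s_{ab}$ of the transpositions satisfying
$$s_{ab}^2=1,\qquad s_{ba}=\varepsilon s_{ab},\qquad(s_{ab}s_{bc})^3=1,\qquad hs_{ab}h^{-1}=\varepsilon^{|h|}s_{ha,hb}.$$
In the Clifford realisation of $\tilde S_n$, one takes $s_{ab}=(\gamma_a-\gamma_b)/\sqrt2$. Homogeneous elements with disjoint supports commute, up to a factor $\varepsilon$ if both are odd.

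An element is *small* if it is supported on a set of at most $n/240$ points. Every support that we need to be small has size $O(n^{3/4})$, with an absolute constant.

**Lemma 3.1.** *Let $\alpha$ be small, supported on $K$, with $W=\alpha V\ne0$. Suppose that $y\in\tilde S_n$ moves a point outside $K$ and fixes two points outside $K$. Then $(y-\xi)W\ne0$ for every $\xi\in F$.*

*Proof.* The preimage $A$ of $\operatorname{Alt}(\Omega\setminus K)$ preserves $W$. So it normalises the group $Y$ of elements that act on $W$ as scalars. Suppose that $y\in Y$. Choose $b,o,o'\notin K$ such that $y$ moves $b$ and fixes $o,o'$. The commutator of $y$ with a lift of $(b\,o\,o')$ lifts a 3-cycle on $\{b,yb,o\}$. Its $A$-conjugates, together with $z$, generate a group containing $A$. As $A$ is perfect, it acts trivially on $W$.

Hence $V$ or its sign twist is a quotient of $M^{(n-|K|,1^{|K|})}$. It is then low, a contradiction. ∎

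### 3.1. Operators that delete group elements

For points $a,b$ and an auxiliary point $o$, define a linear operator on homogeneous elements by
$$\partial_{a,b}(X)=s_{ao}X-\varepsilon^{|X|}Xs_{bo}.$$
If a small element $X$ kills $V$, then so does $\partial_{a,b}X$. Indeed, on such an element, the sign change on the odd part is conjugation by a lifted transposition outside the support. For $h$ fixing $o$, we have
$$\partial_{a,b}(Xh)=\partial_{a,hb}(X)\,h.\tag{4}$$

Let $\pi$ be a partial bijection of $\Omega$. Attach a separate unused auxiliary point to each point of its image. The operators $\partial_{\pi(b),b}$ then commute up to sign. Let $\partial_\pi$ be their product in a fixed order, and put $Z_\pi=\partial_\pi(1)$. By (4), for $h$ fixing the auxiliary points,
$$\partial_\pi(h)=Z_{\pi h^{-1}}\,h.\tag{5}$$

Up to sign, $Z_\pi$ is the product of the elements belonging to the paths and cycles of $\pi$. A fixed point of $\pi$ contributes 0. Thus **$\partial_\pi$ kills every such $h$ that agrees with $\pi$ somewhere.** A 2-cycle $(a\,b)$ of $\pi$ contributes
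$$Z=s_{ao}(s_{bo'}-s_{ao'})-\varepsilon(s_{bo'}-s_{ao'})s_{bo}.\tag{6}$$

**Lemma 3.2.** *Suppose that $\pi$ has no cycles or fixed points, and that $\alpha V\ne0$. If the points involved in $\partial_\pi$ lie outside the support of $\alpha$, and the combined support is small, then $Z_\pi\alpha V\ne0$.*

*Proof.* Build each path backwards from its end. When $\partial_{a,b}$ is applied to the current element $X$, the points $b$ and $o$ lie outside the support of $X$. So $\partial_{a,b}X=s_{ao}(1-s_{ao}s_{bo})X$, and Lemma 3.1 applies. ∎

### 3.2. Absence of relations

**Proposition 3.3.** *Let $k(g)=1$. Let $\alpha$ be even and supported on at most eight fixed points of $g$, with $\alpha V\neq0$. Then $f(g)\alpha V\ne0$ for every nonzero polynomial $f$ of degree less than $N$. If $g$ is even, the same conclusion holds on every constituent of $V|_{\tilde A_n}$.*

*Proof.* Suppose not. We may assume that $f(0)\ne0$. For $\ell\mid N$, write $f_\ell(x^\ell)$ for the sum of the terms of $f$ whose exponents are divisible by $\ell$. Then $f_\ell(0)\ne0$ and $\deg f_\ell<N/\ell$.

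We shall repeatedly replace $(g,f,\alpha)$ by $(g^\ell,f_\ell(\pm x),\alpha')$, preserving the relation $f(g)\alpha V=0$. Each new $\alpha'$ will be small, homogeneous, supported on fixed points of $g^\ell$, and nonzero on $V$. Powers of $g$ still have no isolated cycles. When $g$ becomes central, $f$ is a nonzero constant, and we have a contradiction.

**Step 1: reduction to bounded support.** Call a cycle length $\ell>1$ *large* if $\ell\ge30000$ or it occurs at least four times. For each large $\ell$ we construct disjoint 4-sets inside cycles of length $\ell$, divided into *sources* and *targets*. We require that, for every $j\not\equiv0\pmod\ell$, the element $g^j$ maps some source onto some target.

If $\ell<30000$, take as source a set with one point in each of four cycles. Take its $\ell-1$ other translates as targets.

If $\ell\ge30000$, use a single cycle $\mathbb Z/\ell$. Choose an odd $w$ with $\sqrt\ell\le w<\sqrt\ell+2$. Use intervals of four points, with sources starting at $4i$ for $0\le i<w$, and targets starting at the multiples of $w$ in $[4w,\ell-w]$. These cover every $j\in[4w,\ell-5w]$, since $w\mid j+4i$ for some $i$. For each of the fewer than $9w$ remaining residues $j$, greedily choose four unused pairs $x,x+j$ to form a new source and target. This is possible because at most $80w<\ell/2$ points are ever used.

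There are at most $\sqrt{2n}$ distinct cycle lengths. By Cauchy–Schwarz, we have used $O(\sum\sqrt\ell)=O(n^{3/4})$ points.

On each 4-set $Q$ choose a lift $y_Q$ of a double transposition, so that $g^j$ conjugates $y_Q$ to $y_{Q'}$ in each of the matchings above. For the intervals, take the $g$-conjugates of a single lift. We have $y_Q^2=\varepsilon$. Choose $\xi$ with $\xi^2=\varepsilon$, and put
$$X=\prod_{\text{targets}}(y_Q+\xi),\qquad Y=\prod_{\text{sources}}(y_Q-\xi).$$

Let $N_1$ be the lcm of the large lengths. Then $Xg^jY=0$ unless $N_1\mid j$. Hence
$$Xf(g)\alpha Y=f_{N_1}(g^{N_1})\,XY\alpha .$$
Repeated use of Lemma 3.1 gives $XY\alpha V\ne0$. The support of $g^{N_1}$ is bounded by an absolute constant.

If the original relation held only on an $\tilde A_n$-constituent, the new one still holds on all of $V$. Indeed, the new element is even and small, so it commutes with a lifted transposition.

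**Step 2: bounded support.** As long as $g$ is not central, it has either a cycle of length $\ell\notin\{1,3,5\}$, or two cycles of the same length $\ell\in\{3,5\}$. Identify each with $\mathbb Z/\ell$. We find a partial bijection $\pi$ on these cycles such that
$$Z_\pi\alpha V\ne0,\qquad\partial_\pi(g^j\alpha)V=0\quad\text{whenever }\ell\nmid j.\tag{7}$$
Applying $\partial_\pi$ to $f(g)\alpha$ then gives $f_\ell(\pm g^\ell)Z_\pi\alpha V=0$, which is the required replacement.

*One cycle of even length.* Let $\pi$ be the classical zigzag path $0\mapsto1\mapsto-1\mapsto2\mapsto\cdots\mapsto\ell/2$. Its differences are all the nonzero residues. So (5) and Lemma 3.2 give (7).

*Two cycles of odd length.* For $1\le b\le(\ell-1)/2$, let $\pi$ send $b\mapsto-b$ in one cycle and $-b\mapsto b$ in the other. The same argument applies.

*One cycle of length $\ell=2m+1\ge7$.* Consider products of copies of the element (6), on disjoint sets outside the support of $\alpha$. By conjugation, whether such a product kills $\alpha V$ depends only on the number of copies.

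If $m$ copies do not kill $\alpha V$, take $\pi(b)=-b$ for all $b\ne0$. The differences $-2b$ cover all nonzero residues, so (7) holds.

Otherwise, multiply $\alpha$ by as many copies as possible, on unused points, while keeping it nonzero on $V$. Now every further copy of $Z$ kills $\alpha V$. The set $A=\{1,\dots,m-1,m+1\}$ satisfies
$$A\cap(-A)=\varnothing,\qquad A+A=(\mathbb Z/\ell)\setminus\{0\},$$
where the second equality uses $m\ge3$. Take $\pi(b)=-b$ for $b\in A$. It has no cycles, so $Z_\pi\alpha V\ne0$.

For $j\not\equiv0$, write $-j=b+b'$ with $b,b'\in A$. Then $\pi g^{-j}$ interchanges $-b$ and $-b'$. So $Z_{\pi g^{-j}}$ is zero or has a factor $Z$. This proves (7).

Step 2 is repeated a bounded number of times and uses a bounded number of points. ∎

## 4. Isolated 3-cycles and 5-cycles

Let $c_3,c_5$ be the odd-order lifts of a 3-cycle and a disjoint 5-cycle. Put $e_\ell=\sum_{j<\ell}c_\ell^j$. Write $e_A$ for the conjugate of $e_3$ supported on a triple $A$.

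We first recall the characterisation of basic spin modules by 3-cycles, which goes back to Wales [W]. Put
$$\Lambda=\mathbb Z\tilde S_n/(z+1,e_3).$$
In this ring, the generators $s_i=s_{i,i+1}$ satisfy $s_i^2=1$ and $s_is_{i+1}+s_{i+1}s_i=-1$, and non-adjacent generators anticommute. So the $2^{n-1}$ ordered monomials span $\Lambda$. They are independent in the complex Clifford algebra, whose simple modules are the complex basic spin modules.

Thus $\mathcal B=F\otimes\Lambda$ is a reduction of a sum of basic spin modules. **An irreducible module is basic spin exactly when $\varepsilon=-1$ and $e_3$ kills it.**

On even elements, the normalised character of $\mathbb C\otimes\Lambda$ is $\beta(h)=\pm2^{-|h|/2}$ if all cycles of $h$ have odd length, and zero otherwise [St]. The fixed space of $c_5$ therefore has dimension $2^{n-1}(1\pm1)/5$. This is an integer, so it is zero. Hence $e_5=0$ in $\Lambda$.

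**Lemma 4.1.** *Let $\alpha$ be homogeneous of bounded support, with $W=\alpha V\ne0$. For elements supported away from $\alpha$, the following hold.*

1. *For $\ell=3,5$, an element of $F\langle c_\ell\rangle$ that kills $W$ is a scalar multiple of $e_\ell$.*
2. *If $ZW=0$, then $e_3W=0$.*
3. *If $e_3W=0$, then $\varepsilon=-1$ in $F$.*
4. *If $e_5W=0$, then $e_Ae_BW=0$ for all triples $A,B$, disjoint or not.*

*Proof.* The space $W$ is invariant under the lifts of all permutations supported away from $\alpha$. So each hypothesis holds for every relabelling of the points concerned.

(1) Take $\pi=\{0\mapsto1\}$ for $\ell=3$, and $\pi=\{0\mapsto1,\,1\mapsto3,\,4\mapsto2\}$ for $\ell=5$. Then $\partial_\pi$ kills $c_\ell,\dots,c_\ell^{\ell-2}$. By Lemma 3.2, the minimal polynomial on $W$ has degree at least $\ell-1$. If it is $(x^\ell-1)/(x-\zeta)$, conjugating $c_\ell$ to its inverse gives $\zeta=\zeta^{-1}$. So $\zeta=1$.

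(2) Suppose that $\varepsilon=1$, and put $e=e_{\{a,o,o'\}}$. Then $s_{ao}s_{ao'}e=e$, and $s_{bo'}s_{bo}e=s_{bo}s_{oo'}e=s_{ao'}s_{bo}e$. So (6) gives $Ze=(s_{ao}s_{bo'}-1)e$. By Lemma 3.1, $eW=0$.

Suppose that $\varepsilon=-1$, and put $\rho=s_{ab}+s_{bo'}+s_{o'a}=s_{ab}e_{\{a,b,o'\}}$. Since $\partial_{a,b}$ kills $s_{ab}$, we have $Z=s_{ao}\rho+\rho s_{bo}$. Permuting $a,b,o'$ changes $\rho$ only by a sign. Therefore $s_{ao}\rho=-\rho s_{o'o}=s_{bo}\rho$ on $W$. By Lemma 3.1, $\rho W=0$.

(3) If $\varepsilon=1$, the three transpositions of each triple sum to zero on $W$. Add these relations for $123$ and $124$, and subtract those for $134$ and $234$. This gives $2(s_{12}-s_{34})W=0$. By Lemma 3.1, $p=2$.

(4) Apply $\partial_\pi$ to $e_5\alpha$, with $\pi(b)=-b$ on the nonzero residues modulo 5. We find that the product of two disjoint copies of $Z$ kills $W$. Using (2) twice gives $e_Ae_BW=0$ for disjoint $A,B$.

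Now induct on $|A\cap B|$. Take $c_5$ through one point of $A\cap B$ and four unused points. On $W$,
$$0=e_Ae_5e_B=\sum_{j=0}^4e_A\,e_{c_5^jB}\,c_5^j=e_Ae_B,$$
because the terms with $j\ne0$ have smaller intersection. ∎

**Proposition 4.2.** *Each of the conditions $e_3V=0$ and $e_5V=0$ is equivalent to $V$ being basic spin. Moreover, $e_3e_5V=0$ if and only if $V$ is basic or second basic spin.*

*Proof.* If $e_5V=0$, Lemma 4.1(4) shows that the square of the ideal generated by $e_3$ kills $V$. So $e_3V=0$ by irreducibility. The first assertion now follows from Lemma 4.1(3) and the properties of $\Lambda$.

Both $e_3e_5$ and $e_Ae_B$, for disjoint $A,B$, kill $\mathcal B\otimes M$. This is because each point is fixed by one of the two cycles involved.

Conversely, suppose that $e_3e_5V=0$. Lemma 4.1(3), applied to $e_5V$ if that is nonzero, gives $\varepsilon=-1$. Lemma 4.1(4), applied to $e_BV$, gives
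$$e_{A'}e_Ae_BV=0\qquad\text{for all triples }A,A'\text{ disjoint from }B.\tag{8}$$
Since $e_A^2=3e_A$, it follows for $p\neq3$ that
$$e_Ae_BV=0\qquad\text{for disjoint }A,B.\tag{9}$$
We must show that $V$ is a composition factor of $\mathcal B\otimes M$.

**The case $p\ne2$.** Let $\chi$ be the $F$-valued trace function of $V$ on $\tilde A_n$. An even element $h$ with a cycle of even length is conjugate to $zh$, so $\chi(h)=0$. Thus $\chi=\beta\psi$, where $\psi$ is a function on cycle types with all parts odd.

It suffices to show that $\psi$ is a linear combination of $1$ and the fixed-point count $\operatorname{fix}$. Indeed, $\chi$ is then a combination of the traces of $\mathcal B\otimes M$ and of its quotient $\mathcal B$. Irreducible trace functions are linearly independent, and $V|_{\tilde A_n}$ is multiplicity-free. So $V$ or its sign twist occurs in $\mathcal B\otimes M$, and this module is isomorphic to its own sign twist.

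Let $h$ have only cycles of odd length, and let $x\ne x'$ be points. Complete $x,x'$ to disjoint triples $A,B$ using four other fixed points of $h$. Write $h^x$ for the cycle type obtained by adding two of these points to the cycle through $x$. Since $e_3$ kills $\mathcal B$,
$$\chi(he_Ae_B)=\beta(h)\bigl(\psi(h)-\psi(h^x)-\psi(h^{x'})+\psi(h^{xx'})\bigr).\tag{10}$$
Let $\psi_j$ be the value of $\psi$ on a single $j$-cycle.

*Suppose that $p\ne3$.* By (9), the expression (10) always vanishes. These relations determine $\psi$ from $\psi_1,\psi_3,\psi_5$. The functions $1$, $\operatorname{fix}(h)$ and $|h|$ satisfy them, and their values on these three types have determinant $\pm2$. Hence
$$\psi=\xi_0+\xi_1\operatorname{fix}+\xi_2|\cdot|.$$

Now take $h$ lifting $(1\,4\,7)(2\,5\,8)$, with $A=\{1,2,3\}$ and $B=\{4,5,6\}$. In the expansion of $he_Ae_B$, the term $h$ has $|h|=4$. The other eight terms all have $|\cdot|=6$, and their $\beta$-values sum to $-\beta(h)$. The functions $\beta$ and $\beta\cdot\operatorname{fix}$ vanish on $he_Ae_B$. Therefore $0=\chi(he_Ae_B)=-2\xi_2\beta(h)$, and $\xi_2=0$.

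*Suppose that $p=3$.* If $x,x'$ lie in different cycles, write $he_Ae_B=(h_1e_A)(h_2e_B)$ with disjointly supported even factors. Its square kills $V$ by (8), so (10) still vanishes. Thus the values $\psi_j$ determine $\psi$.

The analogue of (10) for $e_3e_5$, attached at two points of a $j$-cycle, gives
$$\psi_j-\psi_{j+2}-\psi_{j+4}+\psi_{j+6}=0\qquad(j\text{ odd},\ 3\le j\le n-6).$$
Elements of order 3 or 9 are unipotent, so $\psi_3=\psi_9=\psi_1$. Consequently $\psi_1$ and $\psi_5$ determine $\psi$. The functions $1$ and $\operatorname{fix}$ are two independent solutions of all these relations, so $\psi$ lies in their span.

**The case $p=2$.** By (9), $V=D^\lambda$ has no nonzero fixed vector for the group $E\cong C_3\times C_3$ generated by two disjoint 3-cycles. We show that this property forces $\lambda_3\le1$ and $\lambda_1-\lambda_2\le2$.

We use a case of Kleshchev's branching rule [K, §11.2]. Suppose that $\lambda_1,\dots,\lambda_i$ alternate in parity, and that removing the last node of row $i$ leaves a partition $\lambda^-$ with distinct parts. Then that node is normal, and $D^{\lambda^-}$ is a composition factor of the restriction of $D^\lambda$ to $S_{n-1}$.

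If $\lambda_3\ge2$, repeatedly remove the highest node whose removal leaves distinct parts. This leads to $(4,3,2)$.

If $\lambda_3\le1$, $\lambda_2\ge2$ and $\lambda_1-\lambda_2\ge3$, shorten the first row until the difference is 3. Then remove nodes alternately from rows 2 and 1. This leads to $(5,2,\lambda_3)$, and so to $(5,2)$.

Both resulting modules have $E$-fixed vectors. By the tables in [J, Appendix], $D^{(5,2)}=S^{(5,2)}$ and $[S^{(4,3,2)}]=[D^{(4,3,2)}]+[D^{(8,1)}]$. By Young's rule, the fixed spaces on these two Specht modules have dimensions at least $K_{(5,2),(3,3,1)}>0$ and $K_{(4,3,2),(3,3,1^3)}=6$. The fixed space on $D^{(8,1)}$ has dimension 4. Finally, the modules with $\lambda_2\le1$ clearly have $E$-fixed vectors. As $|E|$ is odd, fixed vectors lift from composition factors, and the claim follows.

Exactly two partitions remain, one with $\lambda_3=0$ and one with $\lambda_3=1$. Neither is low. The module $\mathcal B\otimes M$ has no $E$-fixed vectors, but it is not killed by the idempotent $e_3$. So it has both a basic and a non-basic composition factor, and these must be the two remaining modules. ∎

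### Completion of the proof

Write $g=cg'$, where $c$ is the odd-order lift of the product of the isolated cycles. Then $N=kN'$ with $\gcd(k,N')=1$. Also $k(g')=1$, and $g'^{N'}$ acts as $\omega$.

If one of two $F$-algebras is a product of copies of $F$, every ideal of their tensor product is spanned by pure tensors. We use this twice. In each case it applies because the two orders involved are coprime.

First, let $\mathcal R$ be the image of $F\langle c\rangle$ in $\operatorname{End}V$. By Proposition 3.3, the map
$$\mathcal R\otimes F[y]/(y^{N'}-\omega)\longrightarrow\operatorname{End}V,\qquad y\mapsto g',$$
kills no nonzero pure tensor. So it is injective. Its image is $F[g]$, and therefore $\deg m_g=N'\deg m_c$. Since $g^{N'}$ acts as $\omega c^{N'}$, and $c^{N'}$ is conjugate to $c$,
$$m_g(x)\text{ is the monic multiple of }m_c(\omega x^{N/k}).\tag{11}$$

The element $c$ commutes with a lifted transposition, so it has the same minimal polynomial on each $\tilde A_n$-constituent. For even $g$, the last assertion of Proposition 3.3 therefore gives (11) on each constituent. This proves (e).

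It remains to find $m_c$. For $k=1$ it is $x-1$. For $k=3,5$, Lemma 4.1(1) and Proposition 4.2 give $m_c=\Phi_k$ if $V$ is basic spin, and $m_c=x^k-1$ otherwise.

For $k=15$, the annihilator of $V$ in $F\langle c_3\rangle\otimes F\langle c_5\rangle$ is spanned by pure tensors. By Lemma 4.1(1), a pure tensor kills $V$ only if one of its factors does, or if it is a multiple of $e_3e_5$. By Proposition 4.2 there are three cases:

- If $V$ is basic spin, the annihilator is $(e_3,e_5)$, and $m_c=\Phi_{15}$.
- If $V$ is second basic spin, it is $Fe_3e_5$, and $m_c=(x^{15}-1)/(x-1)$.
- Otherwise it is zero, and $m_c=x^{15}-1$.

With (11), this proves (a), (b) and (c). It also proves (d) for $t>n/240$. In that case $P_t=x^N-1$, because $\sigma$ has at most $\sqrt{2n}$ distinct cycle lengths. Together with §2, this completes the proof. ∎
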